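\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Simpler negative length shortest paths\\ by separating negative vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Single-source shortest paths in a graph with $m$ edges, $n$ vertices and real edge lengths are classically computed in $O(mn)$ time. Fineman \cite{Fin24} broke this bound, and Huang, Jin and Quanrud \cite{HJQ26} reached $\tO(mn^{3/4}+m^{4/5}n)$ randomized time by bootstrapping hop reducers. Later algorithms are faster still, and add recursion, sparsification or shortcutting.

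We give a short, self-contained proof of an $\tO(mn^{3/4})$ bound at every density, and hence of the theorem of \cite{HJQ26}. The algorithm is a single loop. Its new step finds about $n^{1/4}$ large sets of negative vertices with no negative few-hop walk from one set to another. These sets act on disjoint parts of the graph, so one of them is cheap to neutralize.
\end{abstract}

\section{Introduction}

An instance of the single-source shortest path (SSSP) problem consists of a directed graph $G=(V,E)$ with $m$ edges and $n$ vertices, lengths $\ell:E\to\mathbb{R}$, and a source vertex. The task is to report a negative cycle of $G$ or the distances from the source to all vertices. Nearly linear time suffices when the lengths are nonnegative \cite{Dij59} or are polynomially bounded integers \cite{BNW22}.

For real lengths, the $O(mn)$ bound of Bellman and Ford \cite{For56,Bel58} stood until Fineman's $\tO(mn^{8/9})$ randomized algorithm \cite{Fin24}. (Throughout, $\tO$ suppresses powers of $\log n$.) Huang, Jin and Quanrud lowered this to $\tO(mn^{4/5})$ \cite{HJQ25} and then to $\tO(mn^{3/4}+m^{4/5}n)$ \cite{HJQ26}. Quanrud and Tajkhorshid \cite{QT25} obtained $\tO(mn^{\sqrt3-1})$, among other bounds, by recursive sparsification. The shortcutting method of Li, Li, Rao and Zhang \cite{LLRZ25} led to $n^{2+o(1)}$ time \cite{LLZ26,KS26}, and finally to the $m^{1+o(1)}$ time algorithm of Hair, Li, Li and Zhang \cite{HLLZ26}.

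Our aim is a simple proof of the theorem of \cite{HJQ26}. We prove it without the second term.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, with high probability, solves SSSP with real edge lengths in $\tO(mn^{3/4})$ time.
\end{theorem}

The simplest earlier route to this bound that we know of is the recursive algorithm of \cite{QT25}. We share two tools with it, both due to Fineman: the layered graph and betweenness reduction. Its other components are proper hop distances, the extraction of negative sandwiches, their conversion to remote sets, sparsification and recursion. We replace all of these by one sampling lemma (Lemma~\ref{lem:centers}) and a pigeonhole argument. The only results used without proof are the algorithms of Dijkstra and of Bellman and Ford.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:previous} proves the two inherited tools and recalls how earlier algorithms connect them. Section~\ref{sec:separating} contains the new argument, and Section~\ref{sec:algorithm} assembles the algorithm.

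\section{Preliminaries}\label{sec:prelim}

\paragraph{Preprocessing and negative vertices.}
We discard isolated vertices, so that $n\le 2m$. We then add a vertex $z$, with edges of length $1+\sum_e|\ell(e)|$ to and from every other vertex. No negative simple cycle passes through $z$, and the nonnegative edges now form a strongly connected graph. From here on $G$, $m$ and $n$ include these additions.

A vertex is \emph{negative} if a negative edge leaves it. Let $N$ be the set of negative vertices and $k=|N|$. For $U\subseteq N$, the graph $G_U$ consists of all nonnegative edges and the negative edges leaving $U$. A simple path in $G_U$ has at most $|U|$ negative edges. For $X\subseteq V$, let $\vol(X)$ be the sum of the in-degrees and out-degrees of the vertices of $X$.

\paragraph{Hop distances.}
Each traversal of a negative edge by a walk is a \emph{hop}. Let $d^i(u,v)$ be the least length of a $(u,v)$-walk with at most $i$ hops. It is finite even if $G$ has negative cycles, it is nonincreasing in $i$, and
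\[
d^0(v,v)=0,\qquad d^{i+j}(u,w)\le d^i(u,v)+d^j(v,w).
\]
When an argument is a set, we minimize over its members.

For a set $A$, the values $d^j(A,v)$ for all $j\le i$ and $v\in V$ take $\tO((i+1)m)$ time to compute \cite{DI17,BNW22}. Run Dijkstra's algorithm from $A$ on the nonnegative edges. Then, $i$ times, relax all negative edges simultaneously and run Dijkstra's algorithm again from the resulting labels. The parent pointers of these rounds let us recover any one of the walks within the same time bound. Reversing the graph gives $d^j(v,A)$.

\paragraph{Vertex potentials.}
Reweighting by a \emph{potential} $\varphi:V\to\mathbb{R}$ replaces $\ell(u,v)$ by $\ell(u,v)+\varphi(u)-\varphi(v)$. This adds $\varphi(s)-\varphi(t)$ to the length of every $(s,t)$-walk, so it preserves shortest paths and the lengths of cycles. The potential is \emph{valid} if $\varphi(v)\le\varphi(u)+\ell(u,v)$ for every nonnegative edge $(u,v)$. It \emph{neutralizes} $U\subseteq N$ if this inequality holds for every edge of $G_U$. The functions $d^i(A,\cdot)$ and $-d^i(\cdot,A)$ are valid. Validity is preserved by adding constants and by taking pointwise minima.

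As in \cite{Gol95,Fin24}, the algorithm works in iterations, each of which neutralizes some negative vertices. Edges of $G$ are classified as negative or nonnegative at the start of an iteration, and keep that status until it ends. A valid reweighting within an iteration therefore changes $d^i(s,t)$ by exactly $\varphi(s)-\varphi(t)$.

We use Johnson's potentials \cite{Joh77} in a form that also handles negative cycles.

\begin{lemma}\label{lem:johnson}
Suppose that for each vertex $v$ we have a $(z,v)$-walk in $G_U$ whose length $\psi(v)$ is at most that of every simple $(z,v)$-path in $G_U$. Then either $\psi$ neutralizes $U$, or one of these walks, extended by one edge, contains a negative cycle.
\end{lemma}

\begin{proof}
Suppose $\psi(u)+\ell(u,v)<\psi(v)$ for an edge $(u,v)$ of $G_U$. The walk to $u$ followed by this edge is shorter than every simple $(z,v)$-path in $G_U$. Erasing cycles as they close splits it, in linear time, into one such path and some simple cycles. One of the cycles must be negative.
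\end{proof}

\section{Previous algorithms and techniques}\label{sec:previous}

\paragraph{Envelopes and hop reduction.}
By Lemma~\ref{lem:johnson}, a $|U|$-hop distance computation in $G_U$ suffices to neutralize $U$. Fineman's layered graph saves a factor of $h$ when $U$ is \emph{remote}, meaning that negative $h$-hop walks from $U$ reach only a $1/h$ fraction of the graph. We use a variant that counts only the negative walks that return to $U$.

\begin{definition}
Fix an integer $h\ge1$. The \emph{envelope} of a nonempty set $U\subseteq N$ is
\[
X(U)=\{x\in V: d^h(U,x)+d^0(x,U)<0\}.
\]
\end{definition}

The next lemma adapts \cite[Lemma 3.3]{Fin24}. Its potential is modeled on the one applied to negative sandwiches in \cite{Fin24,HJQ25,HJQ26}, with $U$ in the role of both ends of the sandwich.

\begin{lemma}\label{lem:layers}
Given $U$ with $\vol(X(U))\le 2m/h$, one can find a negative cycle or a potential neutralizing $U$ in $\tO(mh+m|U|/h)$ time.
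\end{lemma}

\begin{proof}
Let $X=X(U)$. We build a graph $H$ with $h$ copies $v_0,\dots,v_{h-1}$ of each $v\in X$. A vertex $v\notin X$ has a single copy, which goes by all the names $v_0,\dots,v_{h-1}$. For each edge $(u,v)$ of $G_U$ and each $i$, add an edge of length $\ell(u,v)$ leaving $u_i$. It enters $v_i$ if $(u,v)$ is nonnegative, and $v_{(i+1)\bmod h}$ if $(u,v)$ is negative. When $u,v\notin X$ these $h$ edges coincide and we keep one. So $H$ has at most $m+h\vol(X)\le 3m$ edges and $O(m)$ vertices.

Reweight $H$ by
\[
\pi(v_i)=\min\{d^i(U,v),\,-d^0(v,U)\},
\]
which takes $\tO(mh)$ time to compute. This is well defined: for $v\notin X$ we have $d^i(U,v)\ge d^h(U,v)\ge-d^0(v,U)$, so the value does not depend on $i$. Copies of nonnegative edges stay nonnegative, because for each $i$ the formula is a minimum of two valid potentials. If $(u,v)$ is a negative edge of $G_U$, then $u\in U$, so $d^i(U,u)\le 0=-d^0(u,U)$. For $i<h-1$ this gives
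\[
\pi(v_{i+1})\le d^{i+1}(U,v)\le d^i(U,u)+\ell(u,v)=\pi(u_i)+\ell(u,v).
\]
Hence only the copies $(u_{h-1},v_0)$ of negative edges can be negative in the reweighted $H$.

A simple path from $z$ in $G_U$ has at most $|U|$ hops. It lifts to a walk from $z_0$ in $H$ on which only every $h$th hop wraps around from index $h-1$ to index $0$. The lift thus has at most $\lfloor|U|/h\rfloor$ negative edges after reweighting. Compute the $\lfloor|U|/h\rfloor$-hop distances from $z_0$ in the reweighted $H$, undo $\pi$, and let $\psi(v)$ be the least value at a copy of $v$. Then $\psi(v)$ is at most the length of every simple $(z,v)$-path in $G_U$. It is also the length of a $(z,v)$-walk in $G_U$, since walks in $H$ project to walks of the same length. Now apply Lemma~\ref{lem:johnson}.
\end{proof}

\paragraph{Betweenness.}
For a hop bound $\eta\ge 1$, a vertex $v$ lies \emph{between} $s$ and $t$ if $d^\eta(s,v)+d^\eta(v,t)<0$. Here the \emph{$\eta$-hop betweenness} of $(s,t)$ counts the negative vertices between $s$ and $t$. The following is Fineman's betweenness reduction \cite[Lemma 3.5]{Fin24}, with the auxiliary graph cut down to the sampled vertices.

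\begin{lemma}\label{lem:between}
Let $1\le q\le k$ be an integer. In $\tO(m\eta k/q+(k/q)^3)$ time one can find a negative cycle or a valid potential $\varphi$. With high probability, if $\varphi$ is returned, then after reweighting by $\varphi$ every pair of vertices has $\eta$-hop betweenness less than $q$.
\end{lemma}

\begin{proof}
Let $R$ consist of $\lceil C(k/q)\ln n\rceil$ independent uniform samples from $N$, for a large constant $C$. Compute $d^\eta(r,\cdot)$ and $d^{2\eta}(r,\cdot)$ for each $r\in R$. Run Bellman--Ford on the complete directed graph on $R$, loops included, with lengths $d^{2\eta}$. A negative cycle there expands to a negative closed walk in $G$, which contains a negative cycle. Otherwise we obtain $y:R\to\mathbb{R}$ with $y(r)\le y(r')+d^{2\eta}(r',r)$ for all $r,r'\in R$, and we return the valid potential
\[
\varphi(v)=\min_{r\in R}\,\bigl(y(r)+d^\eta(r,v)\bigr).
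\]

Fix $s,t\in V$, and let $r'$ attain the minimum defining $\varphi(s)$. For every $r\in R$,
\[
\varphi(t)\le y(r)+d^\eta(r,t)\le y(r')+d^{2\eta}(r',r)+d^\eta(r,t)\le\varphi(s)+d^\eta(s,r)+d^\eta(r,t).
\]
So after reweighting, no vertex of $R$ lies between $s$ and $t$.

Order the vertices $v\in N$ by increasing $d^\eta(s,v)+d^\eta(v,t)$, fixing the order before $R$ is drawn. Reweighting shifts all these values equally. The negative vertices that end up between $s$ and $t$ therefore form a prefix of the order, and this prefix avoids $R$. The probability that $R$ avoids the first $q$ vertices is at most $n^{-C}$. A union bound over $s$ and $t$ finishes the proof.
\end{proof}

\paragraph{From $mn^{4/5}$ to $mn^{3/4}$.}
The algorithm of \cite{HJQ25} connects these two tools as follows. After spending $\tO(mh^2)$ time on betweenness reduction, it searches a random sample of $N$ for a negative walk through $h$ distinct negative vertices. The search either neutralizes the sample or exposes a \emph{negative sandwich}, which is a set of negative vertices lying between one pair $(s,t)$. A further reweighting makes the sandwich remote. Either way, the guaranteed progress is about $\sqrt{hk}$ vertices, and the total time is $\tO(mn^{4/5})$.

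Both \cite{HJQ26} and \cite{QT25} keep the sandwiches and strengthen the hop reduction. The former reduces betweenness at many scales, builds a sequence of hop reducers from one another, and treats sparse graphs separately. The latter subsamples the negative edges of the layered graph and recurses on the result.

\section{Separating negative vertices}\label{sec:separating}

The weak point in the outline above is the small size of the sandwich. We show that the same $\tO(mh^2)$ time buys a set of nearly $k/h$ vertices to which Lemma~\ref{lem:layers} applies. The plan is to find $h$ sets of this size whose envelopes are disjoint.

\begin{definition}
Two disjoint nonempty sets $U,U'\subseteq N$ are \emph{separated} if $d^h(U,U')\ge0$ and $d^h(U',U)\ge0$.
\end{definition}

For single vertices and $h=1$, this corresponds to independence in the sense of \cite{Fin24}. Walks that start and end in the same set are unrestricted.

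\begin{lemma}\label{lem:disjoint}
Separated sets have disjoint envelopes.
\end{lemma}

\begin{proof}
If $x\in X(U)\cap X(U')$, then exchanging the ends of the two walks through $x$ gives
\[
d^h(U,U')+d^h(U',U)\le d^h(U,x)+d^0(x,U')+d^h(U',x)+d^0(x,U)<0.\qedhere
\]
\end{proof}

To find separated sets, we label vertices so that the two ends of a negative $h$-hop walk never carry different labels. The construction combines familiar devices: ball growing and random centers from low-diameter decompositions \cite{Awe85,LS93,MPX13} (see \cite{EMPS16,BNW22} for directed graphs), and isolating one element of a set by sampling at a random rate \cite{VV86}. Let
\[
L=\lceil\log_2n\rceil+1,\qquad \eps=\frac{1}{512L^4}.
\]

\begin{lemma}\label{lem:centers}
In $\tO(mh)$ randomized time one can assign to some of the vertices $v$ a \emph{center} $c(v)\in V$, so that:
\begin{enumerate}
\item[(i)] If $v$ has a center, then $c(v)=v$ or $d^{Lh}(c(v),v)<0$.
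\item[(ii)] If $u$ and $v$ have centers and $d^h(u,v)<0$, then $c(u)=c(v)$.
\item[(iii)] Each vertex has a center with probability at least $1/(16L^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the nested balls $B_i(v)=\{v\}\cup\{s\in V:d^{ih}(s,v)<0\}$. Draw $i\in\{0,\dots,L-1\}$ and $p\in\{2^{-1},\dots,2^{-L}\}$ uniformly and independently. Let $S$ contain each vertex independently with probability $p$. Set $c(v)=s$ if
\[
S\cap B_i(v)=S\cap B_{i+1}(v)=\{s\}.
\]
Property (i) is immediate. For (ii), $d^h(u,v)<0$ implies $B_i(u)\subseteq B_{i+1}(v)$, and so $c(u)\in S\cap B_{i+1}(v)=\{c(v)\}$.

For (iii), fix $v$. Since $|B_0(v)|=1$ and $|B_L(v)|<2^L$, some choice of $i$ has $|B_{i+1}(v)|\le2|B_i(v)|$. Write $b=|B_{i+1}(v)|$ for this $i$. Some choice of $p$ has $1/4<pb\le1/2$. We draw this pair $(i,p)$ with probability $1/L^2$, and then $v$ has a center with probability
\[
|B_i(v)|\,p\,(1-p)^{b-1}\ge\frac{pb}{2}\,(1-pb)\ge\frac1{16}.
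\]

It remains to compute the centers. For any set $A$, computing $d^{ih}(A,\cdot)$ tells us for every $v$ whether $A$ meets $B_i(v)$. Give the vertices distinct $L$-bit names. For each bit position, split $S$ in two by that bit and test both parts. The set $S\cap B_i(v)$ is a singleton if and only if exactly one part meets $B_i(v)$ at every position, and in that case the answers spell the name of its element. Do the same for $B_{i+1}$. In total we make at most $4L$ distance computations, each with at most $Lh$ hops.
\end{proof}

Applying the lemma in both directions places a vertex between two centers. Low betweenness then limits how many negative vertices can share them.

\begin{lemma}\label{lem:separate}
Let $q\ge 1$ be an integer with $2hq\le\eps k$, and suppose that every pair of vertices has $Lh$-hop betweenness less than $q$. With high probability, in $\tO(mh)$ time, one can find pairwise separated sets $U_1,\dots,U_h\subseteq N$ with $q\le|U_j|<2q$ for all $j$.
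\end{lemma}

\begin{proof}
Run Lemma~\ref{lem:centers} on $G$ and, independently, on the reverse of $G$. Let $W$ be the set of vertices of $N$ that receive a center in both runs. By (iii), the expectation of $|W|$ is at least $2\eps k$. Since $|W|\le k$, we have $|W|\ge\eps k$ with probability at least $\eps$. Repeat until this happens. With high probability, $O(\eps^{-1}\log n)$ trials suffice.

Partition $W$ into classes according to the pair $(s,t)$ of centers from the two runs. By (ii), distinct classes are separated. By (i), every member $v\ne s$ of the class $(s,t)$ has $d^{Lh}(s,v)<0$ and $d^{Lh}(v,t)\le0$, so it lies between $s$ and $t$. Each class therefore has at most $q$ members.

Add whole classes to $U_1$ until it has at least $q$ vertices, then fill $U_2$ in the same way, and so on. Each set takes fewer than $2q$ vertices. As $|W|\ge2hq$, we complete all $h$ sets.
\end{proof}

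\section{Nearly $mn^{3/4}$ time in all graphs}\label{sec:algorithm}

We can now prove Theorem~\ref{thm:main}. Fix $h=\lceil n^{1/4}\rceil$. While $k\ge2h/\eps$, set $q=\lfloor\eps k/(2h)\rfloor$ and perform the iteration below. If any step finds a negative cycle, report it and stop.
\begin{enumerate}
\item Reweight by Lemma~\ref{lem:between}, so that every pair has $Lh$-hop betweenness less than $q$.
\item Find pairwise separated sets $U_1,\dots,U_h$ by Lemma~\ref{lem:separate}.
\item Compute their envelopes, and let $U$ be the set whose envelope has the least volume.
\item Neutralize $U$ by Lemma~\ref{lem:layers}.
\end{enumerate}
The $h$ envelopes are disjoint by Lemma~\ref{lem:disjoint}, so their volumes sum to at most $2m$. Hence $\vol(X(U))\le2m/h$, as step 4 requires.

We have $\eps k/(4h)\le q\le n/h$, and in particular $k/q=\tO(h)$. Step 1 thus takes $\tO(mh^2+h^3)=\tO(mh^2)$ time. Step 2 takes $\tO(mh)$ time, step 3 takes $\tO(mh)$ time for each of the $h$ sets, and step 4 takes $\tO(mh+mn/h^2)$ time. One iteration therefore costs
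\[
\tO\bigl(mh^2+mn/h^2\bigr)=\tO(m\sqrt n).
\]

An iteration creates no negative vertex and removes at least $q\ge\eps k/(4h)$ of them. So the loop ends after $O(\eps^{-1}h\log n)=\tO(n^{1/4})$ iterations, and by a union bound all of them succeed with high probability.

At that point $k=\tO(h)$. We compute $\psi=d^k(z,\cdot)$ in $\tO(mh)$ time and apply Lemma~\ref{lem:johnson} with $U=N$. This yields a negative cycle or makes every edge nonnegative. In the second case we delete $z$, run Dijkstra's algorithm from the source, and undo the accumulated potentials to obtain the distances. The total time is $\tO(mn^{3/4})$. \qed

\begin{remark}
The parameters were chosen to keep the proof short, and the power of $\log n$ hidden in Theorem~\ref{thm:main} is larger than in \cite{HJQ26}. As in that work, edge lengths are only added, subtracted and compared.
\end{remark}

\end{document}
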